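\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Chemotaxis with arbitrarily weak diffusion]{Global weak solutions to a hyperbolic-parabolic system of chemotaxis with arbitrarily weak fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the system $\pat u=-\mu\Lambda^\alpha u+\pax(uq)$, $\pat q=\pax(u^r/r)$ on the torus has a global weak solution for every $0<\alpha\le2$, every $r\ge1$ and all data of finite entropy. This was known for $1\le r\le 2$ and $\alpha>2-r$. For $r=1$ our solutions satisfy the entropy-dissipation inequality for every $\alpha$, and $\alpha=1/2$ is the exact threshold for weak-strong uniqueness in this class.
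\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem for
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pat u&=-\mu\Lambda^\alpha u+\pax (uq),\\
\pat q&=\pax f(u),
\end{aligned}\right.\qquad f(u)=\frac{u^r}{r},\qquad x\in\TT=\RR/2\pi\ZZ,\ t\ge0,
\end{equation}
with $\mu>0$, $r\ge1$, $\Lambda^\alpha=(-\Delta)^{\alpha/2}$ and $0<\alpha\le2$. The model goes back to Othmer \& Stevens \cite{OS}. The unknown $u\geq 0$ is a density of cells, and $q$ is the logarithmic gradient of a signal that does not diffuse.

Granero-Belinch\'on \cite[Theorem 3]{G1} constructed global weak solutions for $L^2$ data when $1\le r\le2$ and $\alpha>2-r$. We remove the condition on $\alpha$ and the upper bound on $r$, and we only ask that the data have finite entropy.

\subsection*{Motivation}
Define $\Theta$ by $\Theta''(s)=s^{r-2}$ and $\Theta(1)=\Theta'(1)=0$. The entropy and the fractional Fisher information are
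$$
\cF[u,q]=\int_\TT\Big(\Theta(u)+\frac{q^2}2\Big)dx,\qquad \cI[u]=\int_\TT\Theta'(u)\Lambda^\alpha u\,dx,
$$
and smooth positive solutions satisfy $\frac{d}{dt}\cF+\mu\cI=0$. This bounds $q$ in $L^\infty_tL^2_x$ and $u^{r/2}$ in $L^2_tH^{\alpha/2}_x$. These bounds make the flux $uq$ integrable only when $\alpha\ge1-r/2$, and they make it uniformly integrable only when the inequality is strict.

Below this exponent we turn the lack of control into a tool. When $\mu=0$, a square pulse with $f(u)=c^2$ and $q=-c$, of width $\ell$ and surrounded by the state $(0,0)$, is a weak solution travelling at speed $c$. For $r=1$ it carries a flux of size $|c|^3\ell$. Up to logarithms, a smoothed pulse on a positive background has entropy $c^2\ell$ and Fisher information $c^2\ell^{1-\alpha}$. Take $\ell$ slightly smaller than $c^{-2}$, and switch the pulse on for a small fraction of the time. If $\alpha<1/2$, it then transports a prescribed amount of mass at an arbitrarily small cost. Such pulses can absorb the error in an approximate solution.

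\subsection*{Prior results}
For $\alpha=2$ there is a large literature. See Zhang \& Zhu \cite{ZZ} and Li, Pan \& Zhao \cite{LPZ} for classical solutions, Peng, Wang \& Zhu \cite{PWZ} for discontinuous data, and the references in \cite{G1}. For $\alpha<2$, the paper \cite{G1} contains the entropy balance, local well-posedness in $H^3$ and the theorem quoted above. Its sequel \cite{G2} treats $r=2$. In one dimension it gives global classical solutions for $\alpha\ge3/2$, and for small data when $\alpha\ge1/2$. We know of no global result for large data when $\alpha\le2-r$.

For small $\alpha$ we use convex integration from strict subsolutions, a method due in this form to De Lellis \& Sz\'ekelyhidi \cite{DS}. Concentrated building blocks come from Buckmaster \& Vicol \cite{BV} and Modena \& Sz\'ekelyhidi \cite{MSz}. Fast travelling blocks were used by Modena \& Sattig \cite{MSa} and by Bru\`e, Colombo \& Kumar \cite{BCK}. We take concentration in time, and the corrector that goes with it, from Cheskidov \& Luo \cite{CL}. Convex integration for one-dimensional hyperbolic systems was carried out, with other schemes, by Chen, Vasseur \& Yu \cite{CVY} and Krupa \cite{K}. For non-uniqueness under weak fractional dissipation in other equations, see Alibaud \& Andreianov \cite{AA} and Colombo, De Lellis \& De Rosa \cite{CDD}.

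\subsection*{Plan of the paper}
Section \ref{s:res} contains the statements and Section \ref{s:pre} the notation. Two inequalities for the Fisher information are proved in Section \ref{s:lem}. Section \ref{s:comp} constructs solutions by compactness, and Section \ref{s:ci} by convex integration. Section \ref{s:ws} deals with weak-strong uniqueness.

\section{Results and discussion}\label{s:res}
\subsection*{Results regarding the fractional Fisher information}
The meaning of $\cI[u]\in[0,\infty]$ for rough $u\ge0$ is given in Section \ref{s:pre}. The first lemma is essentially known (compare \cite[Lemmas 1 and 4]{G1} for $r\le2$).

\begin{lem}\label{l1}
Let $r\ge1$, $0<\alpha\le2$, $0<s<\alpha/(2r)$ and $0\le u\in L^r$. Then
$$
\|u^{r/2}\|_{\dot H^{\alpha/2}}^2\le\frac{r^2}{4}\cI[u],\qquad \|u\|_{\dot W^{s,r}}^{2r}\le C\|u\|_{L^r}^r\,\cI[u].
$$
\end{lem}

The second refines the critical embedding $H^{1/4}\subset L^4$. We shall apply it to $v=\sqrt u$.

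\begin{lem}\label{l2}
For $g\in L^2$ let $\|g\|_*=\sup_I|I|^{-1/2}\left|\int_Ig\right|$, the supremum being over all arcs $I\subset\TT$. Then
$$
\Big|\int_\TT gv^2dx\Big|\le C\|g\|_{L^2}^{1/2}\|g\|_*^{1/2}\|v\|_{H^{1/4}}^2.
$$
\end{lem}

\subsection*{Results regarding system (\ref{sys})}
Throughout the paper the data satisfy
\begin{equation}\label{data}
u_0\ge0,\qquad \cF_0:=\cF[u_0,q_0]<\infty.
\end{equation}
This means that $q_0\in L^2$, and that $u_0\in L^r$ if $r>1$ or $u_0\in L\log L$ if $r=1$. The mean of $q_0$ is arbitrary.

\begin{defi}
A global weak solution is a pair $0\le u\in L^\infty(0,\infty;L^r)$, $q\in L^\infty(0,\infty;L^2)$ such that $uq\in L^1((0,T)\times\TT)$ for every $T$ and
\begin{align*}
\int_0^\infty\!\!\int_\TT \big(u\pat\phi-\mu u\Lambda^\alpha\phi-uq\pax\phi\big)dxdt+\int_\TT u_0\phi(0)dx&=0,\\
\int_0^\infty\!\!\int_\TT \big(q\pat\phi-f(u)\pax\phi\big)dxdt+\int_\TT q_0\phi(0)dx&=0
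\end{align*}
for all $\phi\in C_c^\infty([0,\infty)\times\TT)$. We call it dissipative if
\begin{equation}\label{ent}
\cF[u(t),q(t)]+\mu\int_0^t\cI[u]\,dt'\le\cF_0\qquad\text{for a.e. }t>0.
\end{equation}
\end{defi}

Our main result covers the whole range of parameters.

\begin{teo}\label{main}
Let $r\ge1$ and $0<\alpha\le2$, and assume \eqref{data}. Then \eqref{sys} has a global weak solution such that
\begin{equation}\label{reg}
\cF[u(t),q(t)]\le\cF_0\ \text{ for a.e. }t,\qquad \int_0^\infty\|u\|_{\dot W^{s,r}}^{2r}dt<\infty\ \text{ for all }0<s<\frac{\alpha}{2r}.
\end{equation}
The solution can be chosen dissipative, except possibly when
\begin{equation}\label{window}
1<r<2\quad\text{and}\quad\frac{2-r}{2r}\le\alpha\le\frac{2-r}{2}.
\end{equation}
\end{teo}

The regularity in \eqref{reg} is that of \cite[Theorem 3]{G1}, written with seminorms because the mass does not decay. The bound in $L^2_t\dot H^{\alpha/2}_x$ given there for $r=2$ is contained in \eqref{ent}.

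Theorem \ref{main} combines two constructions. The first halves the exponent of \cite{G1} and reaches the endpoint when $r=1$.

\begin{teo}\label{comp}
Assume \eqref{data}, and let either $\alpha>1-r/2$ or $(r,\alpha)=(1,1/2)$. Then a sequence of solutions of the viscous approximation \eqref{app} converges to a global dissipative solution of \eqref{sys}.
\end{teo}

We call $(u_0,q_0)$ an \emph{equilibrium} if $u_0\equiv0$ or if both functions are constant. An equilibrium is a stationary dissipative solution.

\begin{teo}\label{flex}
Let $1\le r<2$ and $0<\alpha<\frac{2(2-r)}{2+r}$. Assume that $(u_0,q_0)$ satisfies \eqref{data} and is not an equilibrium, and let $T>0$. Then there are infinitely many global weak solutions
$$
(u,q)\in C([0,\infty);L^r\times L^2)
$$
that satisfy \eqref{reg} and are pairwise different on $[0,T]$. If $\alpha<\frac{2-r}{2r}$, they can all be chosen dissipative.
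\end{teo}

These two results imply Theorem \ref{main}. Indeed, dissipative solutions satisfy \eqref{reg} by Lemma \ref{l1}. If Theorem \ref{comp} does not apply, then $r<2$ and $\alpha\le\frac{2-r}{2}<\frac{2(2-r)}{2+r}$, and outside \eqref{window} we have $\alpha<\frac{2-r}{2r}$.

From the exponent $1-r/2$ onwards, the inequality \eqref{ent} singles out the classical solution.

\begin{teo}\label{ws}
Let $1\le r<2$ and $1-r/2\le\alpha<2$. Let $(\bar u,\bar q)\in C^1([0,T]\times\TT)$ solve \eqref{sys}, with $0<\bar u\in C([0,T];C^2)$. Then every dissipative solution with the same data coincides with $(\bar u,\bar q)$ on $(0,T)$.
\end{teo}

By \cite[Theorem 1]{G1}, such a classical solution exists for a short time when the data lie in $H^3$ and $u_0>0$. For linear kinetics we therefore get a sharp statement.

\begin{cor}
Let $f(u)=u$ and $0<\alpha<2$. All data of finite entropy have a global dissipative solution. Dissipative solutions satisfy weak-strong uniqueness, in the sense of Theorem \ref{ws}, if and only if $\alpha\ge1/2$.
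\end{cor}

\begin{remark}
Two questions remain open. In the range \eqref{window} our solutions satisfy \eqref{reg}, but we do not know whether \eqref{ent} can be achieved. Outside the range of Theorem \ref{comp}, we do not know whether viscous approximations converge to a weak solution.
\end{remark}

\section{Preliminaries}\label{s:pre}
\subsection*{Notation}
The mean of $h$ over $\TT$ is $\langle h\rangle$, and $\pax^{-1}h$ is the primitive of $h-\langle h\rangle$ with zero mean. Thus
\begin{equation}\label{prim}
\|\pax^{-1}h\|_{L^\infty}\le C\sup_I\Big|\int_Ih\Big|\le C\|h\|_{L^1}.
\end{equation}
For $\alpha<1$ the operator $\pax^{-1}\Lambda^\alpha$ is bounded on every $L^p$, $1\le p\le\infty$, since its kernel is a multiple of $\sum_{k\ge1}k^{\alpha-1}\sin kx=O(|x|^{-\alpha})$. The periodic heat kernel at time $\epsilon$ is $\mathcal H_\epsilon$, and $|x-y|$ is the distance on $\TT$.

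\subsection*{Functional spaces}
We use the seminorms $\|u\|_{\dot H^s}=\|\Lambda^su\|_{L^2}$ and, for $0<s<1$,
$$
\|u\|_{\dot W^{s,r}}^r=\iint_{\TT^2}\frac{|u(x)-u(y)|^r}{|x-y|^{1+sr}}dxdy.
$$
For $\alpha<2$ we have $\Lambda^\alpha u(x)=\mathrm{P.V.}\int_\TT K(x-y)(u(x)-u(y))dy$, with an even kernel $K(h)\simeq|h|^{-1-\alpha}$. For measurable $u\ge0$ we define
\begin{gather*}
\cI[u]=\frac12\iint_{\TT^2}K(x-y)\,\Phi(u(x),u(y))\,dxdy,\\
\Phi(A,B)=(A-B)(\Theta'(A)-\Theta'(B)).
\end{gather*}
When $r=1$ we put $\Phi(0,0)=0$ and $\Phi(A,0)=\Phi(0,A)=\infty$ for $A>0$. For $\alpha=2$ we define $\cI[u]=\frac4{r^2}\|u^{r/2}\|_{\dot H^1}^2$. In all cases $\cI$ is lower semicontinuous on $L^r$. For $\alpha<2$ this follows from Fatou's lemma, because $\Phi$ is non-negative and lower semicontinuous.

\section{Proof of Lemmas \ref{l1} and \ref{l2}}\label{s:lem}
\subsection{Proof of Lemma \ref{l1}}
The Cauchy-Schwarz inequality gives
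\begin{equation}\label{cs}
\frac4{r^2}(A^{r/2}-B^{r/2})^2=\Big(\int_B^A\sqrt{\Theta''}\Big)^2\le\Phi(A,B),
\end{equation}
which proves the first bound. Let $v=u^{r/2}$. As $|A-B|^r\le|A^r-B^r|$,
$$
\|u(\cdot+h)-u\|_{L^r}^r\le\|v^2(\cdot+h)-v^2\|_{L^1}\le C|h|^{\alpha/2}\|v\|_{L^2}\|v\|_{\dot H^{\alpha/2}}.
$$
Integrating against $|h|^{-1-sr}$ gives the second.

\subsection{Proof of Lemma \ref{l2}}
Split $v=\sum_{j\ge0}v_j$ into dyadic Fourier blocks, and let $d_j=2^{j/4}\|v_j\|_{L^2}$. The series converges in $L^4$. Let $n=j-i\ge0$. By Bernstein's inequality,
$$
\Big|\int gv_iv_j\Big|\le\|g\|_{L^2}\|v_i\|_{L^\infty}\|v_j\|_{L^2}\le C2^{-n/4}\|g\|_{L^2}d_id_j.
$$
We can also cut $\TT$ into $2^j$ equal arcs and integrate by parts on each. This gives
$$
\Big|\int gv_iv_j\Big|\le C\|g\|_*\big(2^{j/2}\|v_iv_j\|_{L^1}+2^{-j/2}\|\pax(v_iv_j)\|_{L^1}\big)\le C2^{n/4}\|g\|_*d_id_j.
$$
Finally, $\sum_id_id_{i+n}\le C\|v\|_{H^{1/4}}^2$ and $\sum_n\min\{2^{-n/4}A,2^{n/4}B\}\le C\sqrt{AB}$.

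\section{Proof of Theorem \ref{comp}: Existence by compactness}\label{s:comp}
\textbf{Step 1: Approximate problems.} For $0<\epsilon<1$ we solve
\begin{equation}\label{app}
\left\{\begin{aligned}
\pat u^\epsilon&=-\mu\Lambda^\alpha u^\epsilon+\pax(u^\epsilon q^\epsilon)+\epsilon\pax^2u^\epsilon,\qquad q^\epsilon=\mathcal H_\epsilon*w^\epsilon,\\
\pat w^\epsilon&=\pax\mathcal H_\epsilon*f(u^\epsilon),
\end{aligned}\right.
\end{equation}
with $u^\epsilon(0)=\epsilon+\mathcal H_\epsilon*u_0$ and $w^\epsilon(0)=\mathcal H_\epsilon*q_0$. A contraction argument gives a local smooth solution with $u^\epsilon>0$. We test the equations with $\Theta'(u^\epsilon)$ and $w^\epsilon$. The coupling terms cancel, and Jensen's inequality yields
\begin{equation}\label{enteps}
\cF[u^\epsilon,w^\epsilon](t)+\mu\int_0^t\cI[u^\epsilon]+\epsilon\int_0^t\!\!\int_\TT(u^\epsilon)^{r-2}|\pax u^\epsilon|^2\le\cF[u_0+\epsilon,q_0].
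\end{equation}
For fixed $\epsilon$, the drift $q^\epsilon$ is therefore bounded in every $C^k(\TT)$. The maximum principle bounds $u^\epsilon$ from above and away from zero on finite time intervals, and linear parabolic estimates bound its derivatives. Hence the solution is global. Note that $\|q^\epsilon\|_{L^2}\le\|w^\epsilon\|_{L^2}$, and that the right side of \eqref{enteps} tends to $\cF_0$.

\medskip
\textbf{Step 2: Compactness.} Fix $T$. By \eqref{enteps} and Lemma \ref{l1}, $u^\epsilon$ is bounded in $L^\infty_tL^r_x\cap L^{2r}_tW^{s,r}_x$, and $(u^\epsilon)^{r/2}$ is bounded in $L^2_tH^{\alpha/2}_x$. Since $\alpha\ge1-r/2$, the Sobolev embedding bounds $u^\epsilon$ in $L^r_tL^2_x$. So $u^\epsilon q^\epsilon$ is bounded in $L^1_{t,x}$ and $\pat u^\epsilon$ in $L^1_tH^{-3}_x$. Also, $\pat q^\epsilon=\pax\mathcal H_{2\epsilon}*f(u^\epsilon)$ is bounded in $L^\infty_tH_x^{-2}$.

The Aubin-Lions-Simon lemma \cite[Corollary 4]{S} and the Arzel\`a-Ascoli theorem give a sequence $\epsilon\to0$ along which, for all $T$,
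$$
u^\epsilon\to u\ \text{ in }L^{2r}(0,T;L^r),\qquad q^\epsilon\to q\ \text{ in }C([0,T];L^2_{\rm weak}).
$$
Lower semicontinuity gives \eqref{ent} and $u\in L^r_tL^2_x$. All terms of the weak formulation pass to the limit, except possibly $u^\epsilon q^\epsilon$.

If $r\ge2$, then $u^\epsilon\to u$ in $L^1_tL^2_x$. The same holds if $r<2$ and $\alpha>1-r/2$, by interpolation with a bound in $L^r_tL^p_x$ for some $p>2$. In both cases $u^\epsilon q^\epsilon\rightharpoonup uq$, and we are done.

\medskip
\textbf{Step 3: A cutoff for the case $r=1$, $\alpha=1/2$.} Here $u^\epsilon$ and $q^\epsilon$ may concentrate in $L^2$ at the same place. We cut out the places where $q^\epsilon$ concentrates, and we control the flux there through the equation for $u^\epsilon$.

Let $\psi_{jk}$, $j\ge0$, $0\le k<2^j$, be periodized $C^1$ Daubechies wavelets \cite{D}. Together with a constant, they form an orthonormal basis of $L^2(\TT)$. Each $\psi_{jk}$ has zero mean and is supported in an arc $I_{jk}$ of length at most $C2^{-j}$. For fixed $j$ these arcs have bounded overlap, and $|\psi_{jk}|+2^{-j}|\psi_{jk}'|\le C2^{j/2}$. Consequently, if $A$ has total variation $\mathrm{TV}(A)$,
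\begin{equation}\label{bv}
\sum_{j,k}\Big|\int A\psi_{jk}\Big|\le C\sum_j\min\{2^{j/2}\|A\|_{L^1},2^{-j/2}\mathrm{TV}(A)\}\le C\sqrt{\|A\|_{L^1}\mathrm{TV}(A)}.
\end{equation}

Let $P_J$ be the projection onto the constants and the levels $j<J$, and fix $\phi\in C^1([0,T]\times\TT)$. For fixed $J$ we have $P_Jq^\epsilon\to P_Jq$ uniformly. Moreover $uP_Jq\to uq$ in $L^1_{t,x}$ as $J\to\infty$. It thus suffices to prove that
\begin{equation}\label{goal}
\lim_{J\to\infty}\limsup_{\epsilon\to0}\Big|\int_0^T\!\!\int_\TT\phi\,u^\epsilon(q^\epsilon-P_Jq^\epsilon)\Big|=0.
\end{equation}
The functions $D^\epsilon(t)=\|\sqrt{u^\epsilon(t)}\|_{H^{1/4}}^2$ are bounded in $L^1(0,T)$, and $\|u^\epsilon\|_{L^2}\le CD^\epsilon$. We may assume that $D^\epsilon dt$ converges weakly to a finite measure $\mathfrak m$ on $[0,T]$.

Put $q_{jk}(t)=\int q^\epsilon\psi_{jk}$ and $N_\eta(t)=\#\{(j,k):|q_{jk}(t)|>\eta\}$. Bessel's inequality gives $\sum_{n\ge1}4^{-n}(1+N_{2^{-n}}(t))\le C$. Fix an integer $L\geq1$. For each $\epsilon$ we can then choose $\eta\in\{2^{-1},\dots,2^{-L}\}$ such that
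\begin{equation}\label{pig}
\int_0^T\eta^2(1+N_\eta)D^\epsilon dt\le C/L.
\end{equation}
Note that $N_\eta\le C_L$. With $\beta(y)=\min\{1,(|y|-1)_+\}$, define
$$
\chi(t,x)=\max_{j\ge J,\,k}\ \beta(q_{jk}(t)/\eta)\,\one_{I_{jk}}(x).
$$
For fixed $\epsilon$ only finitely many indices contribute, so $\chi$ is Lipschitz in $t$. The equation for $q^\epsilon$ gives $|q_{jk}'|\le C2^j\|u^\epsilon\|_{L^2}$. Hence
\begin{equation}\label{chi}
0\le\chi\le1,\quad \mathrm{TV}(\chi)\le2N_\eta,\quad\|\chi\|_{L^1_x}\le C_L2^{-J},\quad\|\pat\chi\|_{L^1_x}\le C_LD^\epsilon.
\end{equation}

\medskip
\textbf{Step 4: Proof of \eqref{goal}.} The integral in \eqref{goal} equals $X_1-X_2+X_3$, where
$$
X_1=\iint\phi(1-\chi)(q^\epsilon-P_Jq^\epsilon)u^\epsilon,\quad X_2=\iint\phi\chi u^\epsilon P_Jq^\epsilon,\quad X_3=\iint\phi\chi u^\epsilon q^\epsilon.
$$

Let $g=\phi(1-\chi)(q^\epsilon-P_Jq^\epsilon)$, so that $\|g\|_{L^2}\le C$. For an arc $I$, the function $A=\one_I\phi(1-\chi)$ vanishes on $I_{jk}$ whenever $j\ge J$ and $|q_{jk}|\ge2\eta$. By \eqref{bv},
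$$
\Big|\int_Ig\Big|=\Big|\sum_{j\ge J,\,k}q_{jk}\int A\psi_{jk}\Big|\le C\eta\,(1+N_\eta)^{1/2}|I|^{1/2}.
$$
Lemma \ref{l2}, H\"older's inequality and \eqref{pig} give
$$
|X_1|\le C\int_0^T\big(\eta^2(1+N_\eta)\big)^{1/4}D^\epsilon dt\le CL^{-1/4}.
$$

By \eqref{chi}, $|X_2|\le C_L\int_0^T2^{-J/2}\|P_Jq^\epsilon\|_{L^\infty}D^\epsilon dt$. Therefore
$$
\limsup_{\epsilon\to0}|X_2|\le C_L\int_{[0,T]}2^{-J/2}\|P_Jq(t)\|_{L^\infty}\,d\mathfrak m(t).
$$
The integrand is at most $C2^{-J/2}+C\sum_{j<J}2^{(j-J)/2}\max_k|\int q(t)\psi_{jk}|$. It is bounded, and it tends to zero for every $t$ because $q(t)\in L^2$. So the right side tends to zero as $J\to\infty$.

To treat $X_3$, write $\pat u^\epsilon=\pax F$ with
$$
F=u^\epsilon q^\epsilon+\epsilon\pax u^\epsilon-\mu\pax^{-1}\Lambda^{1/2}u^\epsilon.
$$
By \eqref{enteps} we have $\|\epsilon\pax u^\epsilon\|_{L^1_{t,x}}\le C\sqrt\epsilon$, and the last term is bounded in $L^1_tL^2_x$. Thus $F$ is bounded in $L^1_{t,x}$, and
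$$
\Big|X_3-\iint\phi\chi F\Big|\le C\sqrt\epsilon+C_L2^{-J/2}.
$$
For $0<\delta<1$ the equation gives
$$
F(t,x)=\frac1\delta\int_0^\delta F(t,x+h)\,dh-\pat V,\qquad V=\frac1\delta\int_0^\delta\!\!\int_x^{x+h}u^\epsilon(t,y)\,dydh.
$$
The bound on $u^\epsilon$ in $L^\infty_t(L\log L)$ implies $0\le V\le\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to 0$, independently of $\epsilon$. We integrate by parts in time and use \eqref{chi} to get
$$
\Big|\iint\phi\chi F\Big|\le C_L\delta^{-1}2^{-J}+C_L\omega(\delta).
$$
Letting $\epsilon\to0$, $J\to\infty$, $\delta\to0$ and $L\to\infty$, in this order, proves \eqref{goal}.

\section{Proof of Theorem \ref{flex}: Existence by convex integration}\label{s:ci}
Put $\nu=2/r-1\in(0,1]$. The hypothesis reads $\alpha<2\nu/(2+\nu)$, and in particular $\alpha<1$. Let $\mu_*=\mu$ if $\alpha<\nu/2=\frac{2-r}{2r}$, and let $\mu_*=0$ otherwise. We fix $\theta\in(0,\nu)$ such that
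\begin{equation}\label{theta}
\alpha(2+\theta)<\nu+\theta,\qquad\text{and also}\quad\alpha(2+\theta)<\nu\ \text{ if }\mu_*>0.
\end{equation}
It suffices to take $\theta$ near $0$ if $\mu_*>0$, and near $\nu$ otherwise. We write $[u]=\|u\|_{\dot W^{\alpha/2r,r}}$ and $Y=L^1((0,\infty)\times\TT;e^{-t}dxdt)$.

\begin{defi}
A subsolution is a triple $(u,q,m)$ with the following properties.
\begin{enumerate}
\item The function $u\in C([0,\infty);L^r)$ is smooth and positive for $t>0$. It satisfies $u(0)=u_0$, $\langle u(t)\rangle=\langle u_0\rangle$ and $\int_0^\infty[u]^{2r}dt<\infty$.
\item $\pax f(u)\in L^1(0,T;L^2)$ for all $T$, and $q(t)=q_0+\int_0^t\pax f(u)\,dt'$.
\item $uq\in Y$, $m\in Y$, and $\pat u+\mu\Lambda^\alpha u=\pax(uq+m)$ in distributions.
\item For every $t_0>0$,
$$
\sup_{t\ge t_0}\Big(\cF[u(t),q(t)]+\int_0^t\mu_*\cI[u]\,dt'\Big)<\cF_0.
$$
\end{enumerate}
\end{defi}

We measure the distance between two subsolutions by
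$$
d(\tilde u,u)=\sup_{t\ge0}\big(\|\tilde u-u\|_{L^r}+\|\tilde q-q\|_{L^2}\big)+\Big(\int_0^\infty[\tilde u-u]^{2r}dt\Big)^{1/2r}.
$$

\subsection{Existence of subsolutions}
\begin{prop}\label{start}
If the data are not an equilibrium, there is a family of subsolutions, indexed by small $\eta>0$, whose densities are pairwise different at every $t>0$.
\end{prop}

\begin{proof}
Suppose first that $u_0$ is not constant. We run the heat flow so fast that $q$ barely changes. Let $h(s)=\mathcal H_s*u_0$ and
$$
\Gamma(s)=\int_\TT\big(\Theta(u_0)-\Theta(h(s))\big)dx,\qquad N(s)=\|\pax f(h)\|_{L^2}+\cI[h]+[h]^{2r}.
$$
Both functions are continuous on $(0,\infty)$. By Jensen's inequality $\Gamma$ is positive, non-decreasing and bounded, while $N$ decays exponentially at infinity. Choose a smooth $\beta:(0,\infty)\to(0,1]$ with $\beta=1$ on $[2,\infty)$ and $\beta\,(N+\|h\|_{L^2})\le\Gamma$ on $(0,1]$. Then $\int_0^s\beta N\le C\Gamma(s)$ for all $s>0$.

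Define $s(t)$ by $t=\eta\int_0^{s(t)}\beta$, put $u(t)=h(s(t))$, and define $q$ by property (2). Then
$$
\|q(t)-q_0\|_{L^2}+\int_0^t\big(\cI[u]+[u]^{2r}\big)dt'\le C\eta\,\Gamma(s(t)).
$$
The expression in property (4) is therefore at most $\cF_0-(1-C\eta)\Gamma(s(t))$. The norm $\|u\|_{L^2}$ is integrable near $t=0$ and bounded afterwards, so $uq\in Y$. Finally,
$$
m=s'(t)\,\pax h(s(t))+\mu\pax^{-1}\Lambda^\alpha u-uq
$$
belongs to $Y$, because $\int_0^\infty\|\pax h\|_{L^1}ds<\infty$. Different values of $\eta$ give different densities, since $s\mapsto h(s)$ is injective.

Suppose now that $u_0>0$ is constant and $q_0$ is not. Choose a smooth $\zeta$ with $\langle\zeta\rangle=0$ and $\int q_0\zeta'=-1$, and let $u=u_0+\eta te^{-t}\zeta$. With $\gamma(t)=\int_0^tse^{-s}ds\simeq\min\{t^2,1\}$ we have
$$
q=q_0+\eta f'(u_0)\gamma\zeta'+O(\eta^2\gamma).
$$
Both $\int(\Theta(u)-\Theta(u_0))dx$ and $\int_0^t\cI[u]$ are $O(\eta^2\gamma)$. So the expression in property (4) equals $\cF_0-\eta f'(u_0)\gamma+O(\eta^2\gamma)$. The other properties hold with $m=\pax^{-1}(\pat u+\mu\Lambda^\alpha u)-uq$.
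\end{proof}

\subsection{Adding a train of pulses}
\begin{prop}\label{step}
Let $(u,q,m)$ be a subsolution. Let $Q=(t_1,t_2)\times I$, where $0<t_1<t_2<\infty$ and $I$ is an open arc. For every $\kappa\in\RR\setminus\{0\}$ and $\varepsilon>0$ there is a subsolution $(\tilde u,\tilde q,\tilde m)$ such that
$$
d(\tilde u,u)\le\varepsilon,\qquad\|\tilde m-m-\kappa\one_Q\|_Y\le\varepsilon,\qquad\|\tilde u\tilde q-uq\|_Y\le\|\kappa\one_Q\|_Y+\varepsilon.
$$
\end{prop}

\begin{proof}
\textbf{Step 1: Parameters.} Choose $a\in C_c^\infty(Q)$ and $\varphi\in C_c^\infty(0,2\pi)$ with values in $[0,1]$. We take them so close in $L^1$ to $\one_Q$ and to $1$ that
\begin{equation}\label{prof}
|\kappa|\,\big\|\langle\varphi^k\rangle^2a^k-\one_Q\big\|_Y\le\varepsilon/4\qquad\text{for }k=1\text{ and }k=1+r.
\end{equation}
For $0<\ell<1$, let $\varphi_\ell$ be the $2\pi$-periodic function equal to $\varphi(\cdot/\ell)$ on $[0,2\pi]$.

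Let $\lambda$ be a large integer, and let $c$ have the sign of $\kappa$, with $|c|$ large depending on $\lambda$. Define $M$, $\ell$ and $\tau$ by
$$
f(M)=c^2,\qquad\ell=|c|^{-2-\theta},\qquad cM\ell\tau=\kappa.
$$
Then $M\simeq|c|^{1+\nu}$ and $\tau\simeq|c|^{\theta-\nu}$. As $|c|\to\infty$,
\begin{equation}\label{par}
\tau\to0,\qquad|c|\tau\to\infty,\qquad M^r\ell\log M\to0,\qquad|c|\tau\ell\to0.
\end{equation}
Below, constants do not depend on $\lambda$ or $c$. We write $X=o(1)$ if $\lim_{\lambda\to\infty}\limsup_{|c|\to\infty}|X|=0$.

The function $\varphi_\ell^k/\ell-\langle\varphi^k\rangle$ has a periodic primitive bounded independently of $\ell$. On intervals $J$ of bounded length, an integration by parts therefore gives
\begin{equation}\label{avg}
\Big|\int_JA(y)\Big(\frac{\varphi_\ell^k(\lambda y+y_0)}{\ell}-\langle\varphi^k\rangle\Big)dy\Big|\le\frac C\lambda\|A\|_{C^1}.
\end{equation}
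The same holds with $\tau$ in place of $\ell$.

\medskip
\textbf{Step 2: The new density.} Let $g=\varphi_\tau(\lambda t)$ and $\Psi=\varphi_\ell(\lambda(x-ct))$. Let $G$ be the primitive of $\varphi_\tau/\tau-\langle\varphi\rangle$ with zero mean, so that $|G|\le C$. We define the pulses $p$, the time corrector $z$ and the background $b$ by
$$
\sigma=ag\Psi,\qquad p=M\sigma,\qquad z=-\frac{\kappa\langle\varphi\rangle}{\lambda}G(\lambda t)\,\pax a,\qquad b=u+z-\langle p\rangle,
$$
and we set $\tilde u=b+p$. This function has the same mean as $u$, and it equals $u$ for $t\notin(t_1,t_2)$. Applying \eqref{avg} in $x$ and then in $t$, we find
\begin{equation}\label{mom}
\|cM\sigma^k\|_Y=|\kappa|\langle\varphi^k\rangle^2\|a^k\|_Y+o(1),\qquad k=1,\ 1+r.
\end{equation}

The support of $p$ lies in
$$
E=\{(t,x):t_1\le t\le t_2,\ \lambda t\in[0,2\pi\tau]+2\pi\ZZ,\ \lambda(x-ct)\in[0,2\pi\ell]+2\pi\ZZ\}.
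$$
The times that occur in $E$ lie in at most $C\lambda$ windows of length $2\pi\tau/\lambda$. Since $|c|\tau\ge1$, the phase $\lambda(x-ct)$ runs through at least one period in each window. Hence
\begin{equation}\label{E}
\sup_t|\{x:(t,x)\in E\}|\le2\pi\ell,\qquad\sup_x|\{t:(t,x)\in E\}|\le C\tau\ell.
\end{equation}
In particular,
\begin{equation}\label{b}
\sup_t\|b-u\|_{C^1(\TT)}\le C/\lambda+M\ell=o(1).
\end{equation}
On $[t_1,t_2]\times\TT$ we thus have $C^{-1}\le b\le C$ and $C^{-1}\le\tilde u\le2M$. Also $\|p\|_{L^r}^r\le CM^r\ell$, so $\sup_t\|\tilde u-u\|_{L^r}=o(1)$.

\medskip
\textbf{Step 3: The new drift.} Define $\tilde q$ from $\tilde u$ by property (2). The operator $\cD=\pax+c^{-1}\pat$ annihilates $\Psi$. We may assume that $|c|\tau\ge\lambda$. Using $|g'|\le C\lambda/\tau$, $|\pat z|\le C/\tau$ and $\cD\langle p\rangle=\langle\cD p\rangle$, we obtain
$$
|\cD p|\le CM\one_E,\qquad|\cD b|\le C\quad\text{on }[t_1,t_2]\times\TT.
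$$
Therefore $\Pi=f(b+p)-f(b)$ satisfies
\begin{equation}\label{Pi}
|\Pi|+|\cD\Pi|\le CM^r\one_E,\qquad|\Pi-f(p)|\le CM^{r-1}\one_E.
\end{equation}
Since $\pax\Pi=\cD\Pi-c^{-1}\pat\Pi$, we have
$$
\tilde q-q=-\frac\Pi c+\rho,\qquad\rho=\int_0^t\Big(\pax\big(f(b)-f(u)\big)+\cD\Pi\Big)dt'.
$$
By \eqref{E}, \eqref{b} and \eqref{Pi},
$$
\|\rho\|_{L^\infty_{t,x}}\le o(1)+CM^r\tau\ell=o(1),\qquad\sup_t\|\Pi/c\|_{L^2}^2\le Cc^2\ell=o(1).
$$
So $\sup_t\|\tilde q-q\|_{L^2}=o(1)$.

\medskip
\textbf{Step 4: The new flux.} We have $pf(p)/c=cM\sigma^{1+r}$. Hence
$$
\tilde u\tilde q-uq+cM\sigma^{1+r}=(b-u)q+\tilde u\rho+pq-\frac{b\Pi+p(\Pi-f(p))}{c}.
$$
Each term on the right is $o(1)$ in $Y$. For the first two this holds because $\|q\|_{L^2}$ and $\|\tilde u\|_{L^1}$ are bounded. For the third, we have $|q(t,x)|\le|q(t_1,x)|+C$ on $[t_1,t_2]$, so \eqref{E} gives $\|pq\|_Y\le CM\tau\ell$. The fourth is at most $C|c|\one_E$, so its norm is at most $C|c|\tau\ell$.

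By \eqref{mom}, it follows that $\|\tilde u\tilde q-uq\|_Y\le\|\kappa\one_Q\|_Y+o(1)$. As $\sigma\ge\sigma^{1+r}$, we also get from \eqref{mom} and \eqref{prof} that
\begin{equation}\label{flux}
\|\tilde u\tilde q-uq+cp\|_Y=\|cM\sigma\|_Y-\|cM\sigma^{1+r}\|_Y+o(1)\le\varepsilon/2+o(1).
\end{equation}

\medskip
\textbf{Step 5: The new error.} Using $cM=\kappa/(\tau\ell)$, we compute
$$
\pat(p+z)=\pax\big(-cp+\kappa\langle\varphi\rangle^2a\big)+e_1+e_2+e_3,
$$
where
$$
e_1=\kappa\frac g\tau\Big(\frac\Psi\ell-\langle\varphi\rangle\Big)\pax a,\quad e_2=M\Psi\,\pat(ag),\quad e_3=-\frac{\kappa\langle\varphi\rangle}{\lambda}G(\lambda t)\,\pat\pax a.
$$
Subtracting the spatial means, we see that property (3) holds with
$$
\tilde m=m+\kappa\langle\varphi\rangle^2a-(\tilde u\tilde q-uq+cp)+\pax^{-1}(e_1+e_2+e_3)+\mu\pax^{-1}\Lambda^\alpha(\tilde u-u).
$$
By \eqref{prim} and \eqref{avg}, $\|\pax^{-1}e_1(t)\|_{L^\infty}\le Cg(t)/(\tau\lambda)$, whose integral over $(t_1,t_2)$ is at most $C/\lambda$. Moreover,
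$$
\|e_2\|_Y\le C\lambda M\ell,\qquad\|e_3\|_Y\le C/\lambda,\qquad\|\pax^{-1}\Lambda^\alpha(\tilde u-u)\|_Y\le C\|\tilde u-u\|_Y.
$$
All these quantities are $o(1)$. With \eqref{prof} and \eqref{flux}, this gives
$$
\|\tilde m-m-\kappa\one_Q\|_Y\le3\varepsilon/4+o(1).
$$

\medskip
\textbf{Step 6: Regularity and entropy.} For $t\in[t_1,t_2]$,
\begin{equation}\label{inc}
|p(x)-p(y)|+|\tilde u(x)-\tilde u(y)|\le CM\min\{1,\lambda|x-y|/\ell\}.
\end{equation}
With \eqref{E}, this yields $[p]^r\le CM^r\ell(\lambda/\ell)^{\alpha/2}$. The pulses are present for a total time of at most $C\tau$. So, by \eqref{theta},
$$
\int_0^\infty[p]^{2r}dt\le C\lambda^\alpha\tau M^{2r}\ell^{2-\alpha}\le C\lambda^\alpha|c|^{\alpha(2+\theta)-\nu-\theta}=o(1).
$$
Together with Steps 2 and 3, this shows that $d(\tilde u,u)=o(1)$.

On $E$ we have $\Theta(\tilde u)\le CM^r\log M$, and off $E$ we have $\tilde u=b$. Thus \eqref{par}, \eqref{b} and Step 3 give
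$$
\sup_t\big|\cF[\tilde u,\tilde q]-\cF[u,q]\big|=o(1).
$$

Suppose that $\mu_*>0$, and let $t\in[t_1,t_2]$. In the double integral $\cI[\tilde u]$, the pairs with both points outside $E$ contribute at most $\cI[b]$. By \eqref{b}, $\cI[b]=\cI[u]+o(1)$ uniformly in $t$. For the other pairs we use \eqref{inc} and $|\Theta'(\tilde u)|\le CM^{r-1}\log M$. As $\alpha<1$, they contribute at most $CM^r\ell(\lambda/\ell)^\alpha\log M$, and only for a total time of at most $C\tau$. Hence, by \eqref{theta},
$$
\int_{t_1}^{t_2}\big(\cI[\tilde u]-\cI[u]\big)_+dt\le o(1)+C\lambda^\alpha|c|^{\alpha(2+\theta)-\nu}\log|c|=o(1).
$$

The expression in property (4) is therefore unchanged for $t\le t_1$, and it grows by at most $o(1)$ for $t\ge t_1$. Since (4) is strict with $t_0=t_1$, it is preserved. We conclude by fixing first $\lambda$ and then $|c|$ large enough.
\end{proof}

\subsection{Iteration}
Given a subsolution and $\varepsilon>0$, choose a finite sum $\sum_i\kappa_i\one_{Q_i}$, over disjoint rectangles as above, that lies within $\varepsilon$ of $-m$ in $Y$. We apply Proposition \ref{step} once for each rectangle, with tolerances that add up to $\varepsilon$. This gives a subsolution with
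$$
d(\tilde u,u)\le\varepsilon,\qquad\|\tilde m\|_Y\le2\varepsilon,\qquad\|\tilde u\tilde q-uq\|_Y\le\|m\|_Y+2\varepsilon.
$$
Starting from any subsolution, we repeat this with tolerances $2^{-n}\varepsilon$, $n\ge1$. The resulting sequence $(u_n,q_n,m_n)$ is Cauchy for $d$, and $\sum_n\|m_n\|_Y<\infty$. Hence $u_nq_n$ is Cauchy in $Y$.

Let $(u_\infty,q_\infty)\in C([0,\infty);L^r\times L^2)$ be the limit. Convergence almost everywhere along a subsequence shows that $u_nq_n\to u_\infty q_\infty$ in $Y$. Also $f(u_n)\to f(u_\infty)$ in $L^\infty_tL^1_x$. Each subsolution satisfies the weak formulation with data $(u_0,q_0)$ and flux $u_nq_n+m_n$, so the limit is a global weak solution. It satisfies $\int_0^\infty[u_\infty]^{2r}dt<\infty$, and lower semicontinuity gives \eqref{ent} for every $t$, with $\mu_*$ in place of $\mu$. This proves \eqref{reg}, and the solution is dissipative if $\alpha<\frac{2-r}{2r}$.

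The solution lies within distance $\varepsilon$ of the subsolution we started from. So the closure in $C([0,T];L^r)$ of the set of densities obtained in this way contains the infinite family of Proposition \ref{start}. That set is therefore infinite.

\section{Proof of Theorem \ref{ws}: Weak-strong uniqueness}\label{s:ws}
We use the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. For $r<2$ the relative entropy does not control the relative flux, and the dissipation has to make up the difference.

\medskip
\textbf{Step 1: Relative entropy.} Let $\phi=\Theta'(\bar u)$ and
\begin{gather*}
\Theta(u|\bar u)=\Theta(u)-\Theta(\bar u)-\phi\,(u-\bar u),\qquad\cS=\int_\TT\Big(\Theta(u|\bar u)+\frac{(q-\bar q)^2}{2}\Big)dx,\\
\cR=\cI[u]-\cI[\bar u]-\int_\TT(u-\bar u)\big(\Lambda^\alpha\phi+\Theta''(\bar u)\Lambda^\alpha\bar u\big)dx.
\end{gather*}
Then $\cS\in L^\infty(0,T)$ and $\cR\in L^1(0,T)$. By density, $\phi$ and $\bar q$ are admissible test functions in the first and second equation, respectively. They satisfy
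$$
\pat\phi=-\mu\Theta''(\bar u)\Lambda^\alpha\bar u+\bar q\pax\phi+f'(\bar u)\pax\bar q,\qquad\pat\bar q=\bar u\pax\phi.
$$
We write
$$
\cS=\cF[u,q]-\cF[\bar u,\bar q]-\int_\TT\big(\phi(u-\bar u)+\bar q(q-\bar q)\big)dx.
$$
For these three terms we use \eqref{ent}, the entropy identity for $(\bar u,\bar q)$ and the weak formulation. Since $f''=(r-1)\Theta''$, the result is, for a.e. $t$,
\begin{equation}\label{rel}
\cS(t)+\mu\int_0^t\cR\le\int_0^t\!\!\int_\TT\Big(\pax\phi\,(u-\bar u)(q-\bar q)+(r-1)\pax\bar q\,\Theta(u|\bar u)\Big).
\end{equation}

\medskip
\textbf{Step 2: Lower bound for $\cR$.} We have
\begin{equation}\label{Phi}
\Phi(A,B)=(A-B)^2\int_0^1(sA+(1-s)B)^{r-2}ds.
\end{equation}
For $1\le r\le2$ the map $(X,Z)\mapsto X^2Z^{r-2}$ is convex on $\RR\times(0,\infty)$, so $\Phi$ is convex. Let $\mathcal T_{xy}$ be its tangent affine function at $(\bar u(x),\bar u(y))$. Symmetrizing on $|x-y|>\delta$ and letting $\delta\to0$, we obtain
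$$
\cR=\frac12\iint_{\TT^2}K(x-y)\,(\Phi-\mathcal T_{xy})(u(x),u(y))\,dxdy,
$$
where the integrand is non-negative.

Let $k=1+2\max\bar u$. Since $\bar u$ is Lipschitz and positive, \eqref{Phi} gives
$$
|\mathcal T_{xy}(A,B)|\le C|x-y||A-B|+C|x-y|^2(1+A+B).
$$
It also gives $|A-B|^2\le\Phi(A,B)\max\{A,B\}^{2-r}$. Consequently,
$$
(\Phi-\mathcal T_{xy})(A,B)\ge\tfrac12\Phi(A,B)-C|x-y|^2\max\{A,B\}\quad\text{if }\max\{A,B\}\ge k.
$$
On $\{u\ge k\}$ we have $u\le u^r\le C\Theta(u|\bar u)$. By \eqref{cs}, the function $w=(u^{r/2}-k^{r/2})_+$ therefore satisfies
$$
\|w\|_{H^{\alpha/2}}^2\le C(\cR+\cS).
$$
As $\alpha\ge1-r/2$, we have $H^{\alpha/2}\subset L^{4/r}$. Hence
$$
\|u\one_{\{u>2k\}}\|_{L^2}\le C\|w\|_{L^{4/r}}^{2/r}\le C(\cR+\cS)^{1/r}.
$$

\medskip
\textbf{Step 3: Conclusion.} On $\{u\le2k\}$ we have $(u-\bar u)^2\le C\Theta(u|\bar u)$. Thus
$$
\int_\TT|u-\bar u||q-\bar q|\,dx\le C\cS+C(\cR+\cS)^{1/r}\cS^{1/2}\le C\cS+C(\cR+\cS)\,\cS^{\frac1r-\frac12},
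$$
and \eqref{rel} becomes
$$
\cS(t)+\mu\int_0^t\cR\le C_0\int_0^t\Big(\cS+(\cR+\cS)\,\cS^{\frac1r-\frac12}\Big).
$$
Let $t_*\in[0,T]$ be the largest time such that $\cS=0$ a.e. on $(0,t_*)$, and suppose that $t_*<T$. The right side is continuous in $t$ and vanishes at $t_*$. So $C_0\cS^{1/r-1/2}\le\mu$ a.e. on $(0,t_*+\delta)$ for some $\delta>0$. On this interval the term containing $\cR$ is absorbed by the left side, and Gronwall's inequality gives $\cS=0$. This contradicts the choice of $t_*$. Hence $t_*=T$.

\end{document}
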